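# All-Pairs Electric Car Routing in Õ(mn) Time and in Truly Subcubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the maximum final charge of an electric car between all pairs of vertices of a directed graph with real gains, positive-gain cycles and a bounded battery. The best previous bounds were $\tilde O(n^{3.5})$ (randomized) and $\tilde O(mn^2)$. We give deterministic algorithms running in $O(mn\log n+n^2\log^2 n)$ time and in $O(n^{2.9965})$ time. For polynomially bounded integer inputs, we show that the problem has the same complexity as min-plus matrix multiplication, up to polylogarithmic factors.

## 1. Introduction

Let $G=(V,E,g)$ be a directed graph with $n\ge 2$ vertices, $m\ge n$ arcs and gains $g:E\to\mathbb R$. A car has a battery of capacity $B>0$. With charge $b$ it may traverse $uv$ if $b+g(uv)\ge0$, and it arrives with charge $\min\{B,b+g(uv)\}$.

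Let $\alpha_b(s,t)$ be the maximum charge with which the car can reach $t$ when it starts at $s$ with charge $b$, or $-\infty$ if it cannot reach $t$. The maximum is attained [1], although an optimal walk may go around positive cycles many times. The *all-pairs problem* asks for all values $\alpha_B(s,t)$. Real numbers are added, subtracted and compared at unit cost.

### Previous results

Dorfman, Kaplan, Tarjan and Zwick [1] solved the single-source problem in $O(mn+n^2\log n)$ time, and hence the all-pairs problem in $O(mn^2+n^3\log n)$ time. They obtained $O(mn+n^2\log n)$ for all pairs when there are no positive cycles or the battery is sufficiently large. Dorfman, Kaplan, Tarjan, Thorup and Zwick [2] gave a randomized $\tilde O(n^{3.5})$-time algorithm for the general all-pairs problem. To our knowledge these are the best known bounds.

By a *product* we mean the max-plus product $(M\otimes N)[u,v]=\max_w(M[u,w]+N[w,v])$ of two $n\times n$ matrices. Up to sign, this is the min-plus product. Entries $-\infty$ can be simulated by sufficiently negative numbers.

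Alman and Vassilevska Williams [4] recently showed that products can be computed in truly subcubic time. Essayag and Zabokritskiy [5, Theorem 1.1] compute the product of real matrices deterministically in $O(n^{2.9929729})$ time, using only addition, subtraction and comparison on reals. These results do not directly apply to electric cars, because a walk cannot in general be replaced by an arc of the same gain.

### New results

All our algorithms and reductions are deterministic and allow positive cycles.

**Theorem 1.** For real gains, one can build in $O(mn\log n+n^2\log^2n)$ time a data structure of size $O(n^2)$ that, given any $s\in V$ and $b\in[0,B]$, returns $\alpha_b(s,t)$ for all $t$ in $O(m\log n)$ time. In particular, the all-pairs problem can be solved in $O(mn\log n+n^2\log^2n)$ time.

Thus all pairs cost only a logarithmic factor more than the previous bound for one source.

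**Theorem 2.** Suppose real products can be computed in $O(n^\mu)$ time, where $2\le\mu\le3$. For real gains and any given $b$, all values $\alpha_b(s,t)$ can be computed in $\tilde O(n^{(3+\mu)/2})$ time. With [5], this is $O(n^{2.9965})$.

On dense graphs this also improves the single-source bound of [1], and the all-pairs bound for graphs without positive cycles.

**Theorem 3.** If $B$ and the gains are integers, all values $\alpha_0(s,t)$ and $\alpha_B(s,t)$ can be computed with $O(\log^7(nB))$ products and $O(n^2)$ further work per product. The matrices have entries in $\{-B,\dots,B\}\cup\{-\infty\}$. With [5], this takes $O(n^{2.993})$ time when $B=n^{O(1)}$.

For polynomially bounded integers, this reduction is optimal up to polylogarithmic factors. Given $M,N$ with entries in $[-w,w]$, form a three-layer graph with gains $M[i,k]-w$ and $N[k,j]-w$, and let $B=4w$. Then $\alpha_B(i,j)=2w+(M\otimes N)[i,j]$.

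**Consequences.** The minimum initial charge needed to travel from $s$ to $t$ and arrive with charge at least $b$ is $B-\alpha_{B-b}(t,s)$, evaluated in the reversed graph [1]. So the same all-pairs bounds hold for minimum initial charges. Moreover, [3] reduces all-pairs *minimum-cost plans*, where charge can be bought at vertices, to the following tasks: these two problems for $b\in\{0,B\}$, one product of order $2n$, and one all-pairs shortest paths instance on $2n$ vertices. The time for minimum-cost plans therefore also drops from $\tilde O(n^{3.5})$ to $O(n^{2.9965})$.

### Method and credit

We sort the $2n$ states with an empty or full battery topologically by reachability. This order cuts the whole state space into at most $2n$ levels. Each level has an ordinary potential function, even though $G$ has none.

Empty and full states, and charging on positive cycles, are central in [1, 2]. We also use potentials [9], Fibonacci heaps [10] and path-based search for strong components [8]. The doubling arguments in Lemma 7 and Section 6 adapt the idea of splitting a walk at an extreme point, used for one-counter systems in [6, 7].

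## 2. States, anchors and escapes

We assume that every vertex has a loop of nonnegative gain. Adding a zero loop, or replacing a negative loop by one, does not change $\alpha$. Missing arcs have gain $-\infty$. A walk $P=v_0\dots v_\ell$ has $\ell\ge1$ arcs, gain $g(P)$ and *interior* vertices $v_1,\dots,v_{\ell-1}$. Write
$$\langle z\rangle=\min\{B,z\}\ \text{ if } z\ge0,\qquad \langle z\rangle=-\infty\ \text{ if } z<0 .$$

A *state* is a pair $(v,b)\in V\times[0,B]$. There is a *move* from $(u,b)$ to $(v,c)$ if $c\le b+g(uv)$. A *trajectory* is a sequence of moves. Moves may discard charge, which never helps. Hence $(s,b)$ reaches $(t,c)$ if and only if $c\le\alpha_b(s,t)$. The $2n$ states $(v,0)$ and $(v,B)$ are called *anchors*.

A *vector* is an element $x\in([0,B]\cup\{-\infty\})^V$. We identify it with the set of states $(v,b)$ satisfying $b\le x_v$. It is *closed* if no move leaves it. Its *closure* $\operatorname{cl}(x)$ is the set of states reachable from it, which is the least closed vector containing it. Computing $\alpha_b(s,\cdot)$ is a special case of computing a closure.

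Put
$$U(x)=\{v:0\le x_v<B\}.$$

If $y$ is closed and $y_v\ge0$, then for every $u$,
$$y_v\ge\min\{B,\ y_u+g(uv)\}. \tag{1}$$
This follows from closedness when $y_u+g(uv)\ge0$, and is trivial otherwise.

In particular, $y_v\ge y_u+g(uv)$ whenever $v\in U(y)$. Thus $G[U(y)]$ has no positive cycle. Summing these inequalities along a walk, and using closedness on its last arc, gives
$$y_v\ge\langle y_u+g(P)\rangle\quad\text{for every walk $P$ from $u$ to $v$ with interior in } U(y). \tag{2}$$

An *escape* from a vector $e$ is a walk $P$ from some $u$ to some $v$ with interior in $U(e)$, together with an anchor $(v,b)\notin e$ such that $e_u+g(P)\ge b$.

**Lemma 4.** Let $e$ be any vector.

(a) Given an escape from $e$, or a positive cycle in $G[U(e)]$, one can find an anchor in $\operatorname{cl}(e)\setminus e$ in time linear in the length of the walk.

(b) If there is no escape, then $\operatorname{cl}(e)$ and $e$ contain the same anchors, and
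$$\operatorname{cl}(e)_v=\max\,\langle e_u+g(P)\rangle,$$
where the maximum is over all $u$ and all $u$–$v$ walks $P$ with interior in $U(e)$.

*Proof.* (a) Given an escape, drive along $P$ from $(u,e_u)$. Whenever the charge at an interior vertex $w$ would be negative, restart from $(w,0)\in e$. If the battery becomes full at an interior vertex $w$, return $(w,B)\notin e$. Otherwise no charge is lost before the last arc, and we reach $(v,b)$.

Given a positive cycle $\Gamma$, rotate it to start at a vertex $q$ of minimum prefix gain. All prefix gains are then nonnegative. Let $p$ be a vertex at which the prefix gain is largest over the first two laps. This maximum occurs in the second lap, so every suffix of the lap from $p$ to $p$ has nonnegative gain.

Drive two laps from $(q,0)\in e$. If the battery becomes full, return that anchor. Otherwise all prefix gains in these laps lie in $[0,B)$, so every subwalk of the repeated cycle has gain greater than $-B$.

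The charge after a walk $P$ started with charge $c$ is the minimum of $c+g(P)$ and the numbers $B+g(P')$, over all suffixes $P'$ of $P$, including the empty one. Hence the car can circle forever, and a lap from $p$ to $p$ changes charge $c$ into $\min\{B,c+g(\Gamma)\}$. Return $(p,B)$.

(b) Let $y=\operatorname{cl}(e)$. Every state of $y\setminus e$ is the end of a trajectory whose only state in $e$ is the first. Every later state $(w,c)$ satisfies $e_w<c\le B$. If one of these states had $e_w=-\infty$ or $c=B$, the first such state would give an escape. So they all satisfy $w\in U(e)$ and $0<c<B$.

This proves the claim about anchors, and the inequality "$\le$" when $y_v>e_v$. When $y_v=e_v$, use the loop at $v$. Since $U(y)=U(e)$, the inequality "$\ge$" follows from (2). ∎

## 3. Sorting the anchors

A set $Q$ of anchors is *saturated* if it reaches no anchor outside $Q$. An *explorer* is a data structure that stores a set $Q$ of anchors, initially empty, and supports three operations:

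- **Add**$(a)$ inserts $a$ into $Q$ if it is absent.
- **Exit** returns an anchor outside $Q$ that is reachable from $Q$, or reports that $Q$ is saturated.
- **Copy** creates an independent copy of the explorer.

Sections 4 and 5 give two implementations.

**Lemma 5.** One can partition the anchors into classes $C_1,\dots,C_r$ such that the anchors in each class reach one another and every set $C_1\cup\dots\cup C_i$ is saturated. This takes $O(n)$ Exit and Copy operations, $O(n\log n)$ Add operations, and $O(n^2)$ further time.

Only one explorer, the *master*, is ever copied. It receives $C_1,C_2,\dots$ in turn, and executes Exit after each class, before it is next copied.

*Proof.* Let $X$ be the union of the classes output so far. The master stores $X$. We keep a stack of frames numbered $1,\dots,t$. Frame $j$ has two sets of anchors, $S_j$ and $T_j$, and an explorer $D_j$. Let $X_j$ be the value of $X$ when frame $j$ was created, and put $X_{t+1}=X$. We maintain two invariants.

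1. $X$ is saturated. The sets $X,S_1,\dots,S_t$ are disjoint. The anchors in each $S_j$ reach one another, and $S_j$ reaches $S_{j+1}$ for $j<t$.
2. The sets $T_j$ are disjoint, and $D_j$ stores $X_j\cup T_j=X_{j+1}\cup S_j$.

To *push* an anchor $a$, create a frame with $S=T=\{a\}$. Its explorer is a copy of the master with $a$ added.

To *fuse*, absorb frame $t$ into frame $t-1$, taking the unions of their $S$-sets and of their $T$-sets. The resulting explorer must store
$$X_{t-1}\cup T_{t-1}\cup T_t\;=\;X_t\cup T_t\cup T_{t-1}\;=\;X\cup S_{t-1}\cup S_t.$$
These equalities follow from invariant 2 and $X_{t-1}\subseteq X_t$. We can therefore obtain it either by adding $T_t$ to $D_{t-1}$ or by adding $T_{t-1}$ to $D_t$. We add the smaller set.

The algorithm repeats the following step until $X$ contains all anchors. If the stack is empty, push any anchor outside $X$. Otherwise call Exit on $D_t$, which stores $X\cup S_t$. A returned anchor is reachable from $S_t$, because $X$ is saturated. There are three cases.

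- The returned anchor lies in no $S_j$. Push it.
- It lies in $S_j$ for some $j<t$. Then $S_{t-1}$ and $S_t$ reach each other. Fuse.
- $X\cup S_t$ is saturated. Output $S_t$, add it to $X$ and to the master, and call Exit on the master. Set $S_t=\emptyset$ and fuse, or discard the frame if $t=1$.

Each case preserves the invariants. Every anchor is pushed once, and every step pushes or removes a frame, so there are $O(n)$ steps. Whenever a fusion adds an anchor, the $T$-set containing that anchor at least doubles in size. Hence there are $O(n\log n)$ Add operations. ∎

Define the closed vectors $x^i=\operatorname{cl}(C_1\cup\dots\cup C_i)$. They satisfy
$$-\infty\equiv x^0\le x^1\le\dots\le x^r\equiv B.$$
The *level* of a state $(v,b)$ is the least $i$ with $b\le x^i_v$. Its *key* is the pair $(i,\ b-x^{i-1}_v)$. Keys are compared lexicographically. The second component is $+\infty$ exactly when $(v,0)\in C_i$.

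**Lemma 6.**

(a) No move increases the level.

(b) The anchors of level $i$ are those in $C_i$, and each of them reaches every state of level $i$.

(c) If a move from $(u,b)$ to $(v,c)$ increases the key, then both states have the same level $i$, and $(v,0)\in C_i$.

*Proof.* Part (a) holds because each $x^i$ is closed.

The first claim of (b) follows from saturation. A state of level $i$ is reachable from $C_1\cup\dots\cup C_i$ but not from $C_1\cup\dots\cup C_{i-1}$. It is therefore reachable from some anchor of $C_i$, and so from all of them.

In (c), the levels agree by (a). Suppose $(v,0)\notin C_i$. Then $0\le x^{i-1}_v<c\le B$, so (1) gives $x^{i-1}_v\ge x^{i-1}_u+g(uv)$. Hence $c-x^{i-1}_v\le b-x^{i-1}_u$, and the key does not increase. ∎

## 4. Proof of Theorem 1

### 4.1 An explorer based on Dijkstra's algorithm

For the stored set $Q$, let $e_v=\max\{b:(v,b)\in Q\}$, with $\max\emptyset=-\infty$. Let $U=U(e)$.

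The explorer maintains a set $W\subseteq U$ and a *potential* $\pi:W\to\mathbb R$, satisfying $\pi_v\ge\pi_u+g(uv)$ on all arcs of $G[W]$. Given a potential, one run of Dijkstra's algorithm computes maximum-gain paths in $G[W]$ from arbitrary initial labels in $O(m+n\log n)$ time [9, 10].

Add updates $Q$. If the added anchor is $(v,B)$, it also removes $v$ from $W$. Copy takes $O(n)$ time. Exit has three steps.

**Step 0.** If $(v,B)\in Q$ but $(v,0)\notin Q$ for some $v$, return $(v,0)$. Otherwise the anchors in $e$ are exactly those in $Q$.

**Step 1.** Insert the vertices $w\in U\setminus W$ into $W$ one at a time, by the following standard procedure.

Put $\delta_w=0$. For $v\in W$, use Dijkstra's algorithm to compute the maximum gain $\delta_v$ of a walk from $w$ to $v$ whose other vertices lie in $W$. If $\delta_v+g(vw)>0$ for some $v\in W\cup\{w\}$, we have found a positive cycle in $G[U]$. Abandon this insertion and return the anchor given by Lemma 4(a).

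Otherwise choose a real $\pi_w\ge\max_{u\in W}(\pi_u+g(uw))$, and replace each $\pi_v$ by $\max\{\pi_v,\pi_w+\delta_v\}$. The result is a potential on $G[W\cup\{w\}]$.

**Step 2.** Now $W=U$. Compute
$$\sigma_v=\max_{(u,b)\in Q}\bigl(b+g(uv)\bigr),\qquad \tau_u=\max_{\text{anchors }(v,b)\notin Q}\bigl(g(uv)-b\bigr). \tag{3}$$
Run Dijkstra's algorithm on $G[U]$ from the initial labels $\sigma$. Call the final labels $z$, with $z=-\infty$ outside $U$. An escape exists if and only if $\max\{e_u,z_u\}+\tau_u\ge0$ for some $u$. If so, recover one from the search tree and apply Lemma 4(a). Otherwise report that $Q$ is saturated. This is correct by Lemma 4(b), which also shows that $\operatorname{cl}(e)$ equals $z$ on $U$ and $e$ elsewhere.

**Cost.** Use this explorer in Lemma 5. A vertex $v$ enters $U$ only through Add$((v,0))$. It leaves $W$ only when it leaves $U$ permanently. The master has $W=U$ whenever it is copied. So each successful insertion, in any explorer, can be charged to a distinct Add operation.

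Apart from successful insertions, an Exit runs Dijkstra's algorithm at most once. The total time is therefore $O(n\log n\,(m+n\log n))$.

The master's Exit operations yield all the vectors $x^i$. These vectors and the classes form our data structure.

### 4.2 Queries

We compute the closure of an arbitrary vector $e$ in $O(m\log n)$ time.

Maintain labels $d_v$, initially $-\infty$, and a max-heap. To *raise $v$ to $c$*, do nothing if $c\le d_v$. Otherwise set $d_v=c$ and insert or update $v$ in the heap with the key of $(v,c)$. This takes $O(\log n)$ time, since the level can be found by binary search.

The first time any vertex $v$ with $(v,0)\in C_i$ receives a finite label, we immediately *flood* $C_i$: we raise $w$ to $x^i_w$ for every $w$ with $(w,0)\in C_i$.

Begin by raising every $v$ to $e_v$. While the heap is nonempty, extract a vertex $u$ of maximum key and let $b=d_u$. *Scan* $u$ by raising $v$ to $\langle b+g(uv)\rangle$ for every arc $uv$.

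**Correctness.** Every finite label represents a state reachable from $e$. For floods this follows from Lemma 6(b), because $(w,x^i_w)$ has level $i$. At termination, $d$ is closed and contains $e$. Hence $d=\operatorname{cl}(e)$.

**Each vertex is scanned at most twice.** Consider a scan of a state of level $i$. All keys it creates have level at most $i$, and it can flood only classes $C_j$ with $j\le i$.

We claim that it creates no key larger than the extracted key unless it floods $C_i$. Floods with $j<i$ create only smaller keys. If an arc raises $v$ to a larger key, Lemma 6(c) shows that $(v,0)\in C_i$ and that the new label is at most $x^i_v$. So $C_i$ had not been flooded before, and it is flooded now. This proves the claim.

Consequently, the extracted levels never increase. Labels only increase, so all scans of one vertex occur at the same level. Each class is flooded at most once, so the keys extracted at one level form at most two nonincreasing runs.

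Between two scans of a vertex its label increases, and its key therefore strictly increases if the second component is finite. If that component is infinite, flooding has already given the vertex the largest label of its level, and there is no second scan. Thus a vertex occurs at most once in each run.

There are $O(m)$ raises in total, so a query takes $O(m\log n)$ time. This proves Theorem 1. ∎

**Remark (routes).** Each anchor returned by Exit comes with an explicit route from an anchor of $S_t$: a walk with $O(n)$ arcs, or a cycle repeated until the battery is full. Invariant 1 of Lemma 5 holds for reachability along these $O(n)$ routes, so they strongly connect each class. Together with the master's Dijkstra trees, they supply a route for every flood. Predecessor pointers in the queries then give an implicit description of optimal walks, of total size $O(n^2)$ for all pairs.

## 5. Proof of Theorem 2

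Fix an integer $1\le k\le n$. We first compute the classes and then compute $n$ closures. Each task takes
$$\tilde O\bigl(n^{1+\mu}/k+n^2k\bigr) \tag{4}$$
time. Choosing $k=\lceil n^{(\mu-1)/2}\rceil$ then proves the theorem.

### 5.1 Shortcuts through vertices already reached

For a matrix $M$, let $G_M$ be the graph on $V$ with gains $M$.

**Lemma 7.** Given $R\subseteq V$, one can compute with $O(\log n)$ products a matrix $M\ge g$ with the following properties.

(a) If $y$ is closed in $G$ and $y\ge0$ on $R$, then $y$ is closed in $G_M$.

(b) Let $P$ be a $u$–$v$ walk with at most $n+1$ arcs and interior in $R$. Then $M[u,v]\ge g(P)$, or $M[u,p]+M[p,v]\ge g(P)$ for some interior vertex $p$ of $P$.

(c) Every simple positive cycle in $G[R]$ has a vertex $p$ with $M[p,p]>0$.

*Proof.* Start with $M=g$. In one round, replace each $M[u,v]$ by the maximum of its old value and the two quantities
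$$\max_{w\in R}\bigl(\min\{M[u,w],0\}+M[w,v]\bigr),\qquad \max_{w\in R:\ M[w,v]\ge0}\bigl(M[u,w]+M[w,v]\bigr).$$
A round takes two products. Perform $2\lceil\log_2(n+1)\rceil$ rounds.

For (a), suppose $y$ is closed for the current matrix. A new entry has the form $\gamma_1+\gamma_2$, where $w\in R$, $\gamma_1\le M[u,w]$, $\gamma_2=M[w,v]$, and either $\gamma_1\le0$ or $\gamma_2\ge0$. By (1), $y_w\ge\min\{B,y_u+\gamma_1\}$. Either sign condition now gives
$$y_w+\gamma_2\ge\min\{B,\ y_u+\gamma_1+\gamma_2\}.$$
Hence $y_v\ge\langle y_u+\gamma_1+\gamma_2\rangle$, as required.

Call a walk *peaked* if its maximum prefix gain, counting the empty prefix, is attained at one of its ends. We claim that after $2t$ rounds, $M[u,v]\ge g(P)$ for every peaked $u$–$v$ walk $P$ with interior in $R$ and at most $2^t$ arcs.

This is clear for single arcs. Otherwise number the positions $0,\dots,\ell$ and put $h=\lfloor\ell/2\rfloor$. Empty pieces below are omitted.

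- Suppose the maximum is at position $0$. Let $j$ maximize the prefix gain over $[h,\ell]$. The pieces $[0,h]$, $[h,j]$ and $[j,\ell]$ are peaked and have at most $2^{t-1}$ arcs each. The pieces $[0,h]$ and $[0,j]$ have nonpositive gain. Two applications of the first rule join the three pieces.
- Suppose the maximum is at position $\ell$. Let $j$ maximize the prefix gain over $[0,h]$. The pieces $[0,j]$, $[j,h]$ and $[h,\ell]$ are peaked and have at most $2^{t-1}$ arcs each. The pieces $[h,\ell]$ and $[j,\ell]$ have nonnegative gain. Two applications of the second rule join the three pieces.

The claim follows by induction. For (b), split $P$ at a maximum of its prefix gain. For (c), the lap from $p$ to $p$ in the proof of Lemma 4(a) is peaked. ∎

### 5.2 A faster explorer

We modify the explorer of Section 4.1 so that it is periodically *rebuilt*. A rebuild does the following.

- It sets $R=\{v:(v,0)\in Q\}$ and computes $M$ from $G$ by Lemma 7.
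- For every $u$, it sorts the anchors $(v,b)\notin Q$ by decreasing $M[u,v]-b$.
- It computes $\sigma$ as in (3), with $M$ in place of $g$, and records the maximizing anchors.
- It sets $W=\{v\in U:M[v,v]\le0\}$ and $\pi=0$.

A rebuild takes $\tilde O(n^\mu)$ time. We rebuild the master when it is created. We rebuild each explorer after every $k$ Add operations performed on that explorer itself.

Copies share the read-only matrix and sorted lists, so Copy still takes $O(n)$ time. Only the master is copied. Therefore, in any explorer, at most $2k$ anchors have been added since the rebuild whose data it uses.

Let $H$ be the subgraph of $G_M[U]$ consisting of all loops and all arcs with an endpoint outside $R$. Since $|U\setminus R|\le2k$, it has $O(nk)$ arcs. We now maintain $\pi$ as a potential on $H[W]$. Immediately after a rebuild $H$ has only loops, so $\pi=0$ is valid.

Add also updates $\sigma$, in $O(n)$ time. Exit executes Steps 0–2 with gains $M$, and with $H$ in place of $G[U]$. It finds each $\tau_u$ among the first $2k+1$ entries of the list for $u$.

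**Returned anchors are correct.** We have $e\ge0$ on $R$ and $M\ge g$. By Lemma 7(a), the closure of $e$ is the same in $G_M$ as in $G$. So we may apply Lemma 4(a) in $G_M$.

**Reports of saturation are correct.** Suppose Exit finds neither a positive cycle nor an escape. Then $H$ has a potential, and hence no positive closed walk.

Suppose $G[U]$ has a positive cycle, and take a simple one. If it lies in $R$, Lemma 7(c) gives a positive loop in $H$. Otherwise cut it at its vertices outside $R$, and replace each piece by one or two arcs using Lemma 7(b). This gives a positive closed walk in $H$. Both cases are impossible.

So if $G$ has an escape from $e$, it has one with distinct interior vertices, and hence with at most $n+1$ arcs. Cut it at its interior vertices outside $R$ and apply Lemma 7(b) to the pieces. We obtain an escape in $G_M$ in which no two consecutive interior vertices both lie in $R$. All arcs between its interior vertices belong to $H$, so Step 2 would have found an escape. Thus $G$ has no escape, and $Q$ is saturated by Lemma 4(b).

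**Cost.** Vertices of $U\cap R$ left out of $W$ by a rebuild have positive loops and cannot be inserted. Every successful insertion therefore concerns a vertex added since the rebuild, and is charged to that Add as before.

Lemma 5 now uses $O(n\log n)$ Dijkstra runs on graphs with $O(nk)$ arcs, and $O((n/k)\log n)$ rebuilds. It computes the classes within the bound (4).

### 5.3 Computing $n$ closures together

Suppose $G[W]$ has no positive cycle. Let $N_W[u,v]$ be the maximum gain of a $u$–$v$ walk with interior in $W$. Repeated squaring computes $N_W$ with $O(\log n)$ products. Define
$$\Phi_W(e)_v=\Bigl\langle\max_u\bigl(e_u+N_W[u,v]\bigr)\Bigr\rangle.$$
The loops ensure that $\Phi_W(e)\ge e$. One product evaluates $\Phi_W$ on $n$ vectors.

Greedily group consecutive classes into *blocks*, each consisting either of a single class or of at most $k$ anchors. Any two consecutive blocks together have more than $k$ anchors, so there are $O(n/k)$ blocks.

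For a block $C_{i+1},\dots,C_j$, write $x=x^i$ and $x'=x^j$. These are closures of saturated sets of anchors, so Lemma 4 shows that each can be computed by one application of a map $\Phi_W$.

**Lemma 8.** The closures of $n$ vectors $e$ satisfying $x\le e\le x'$ can be computed in $\tilde O(n^\mu+nk^2)$ time.

*Proof.* Note that $y=\operatorname{cl}(e)$ also lies between $x$ and $x'$.

*Case 1: the block is a single class.* Compute $f=\Phi_{U(x)}(e)$.

Suppose $f$ contains an anchor outside $x$. Then either $e$ already contains such an anchor, or $U(e)=U(x)$ and there is an escape from $e$. In both cases $y$ contains an anchor outside $x$, which must belong to the block. Lemma 6(b) gives $y=x'$.

Otherwise $U(e)=U(x)$ and there is no escape. Lemma 4(b) gives $y=f$.

*Case 2: the block has at most $k$ anchors.* Let $K$ be the set of their vertices, and let $W=U(x)\cap U(x')$. Let $G_K$ be the graph on $K$ with gains $N_W$. Compute three vectors:

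1. $e^1=\Phi_W(e)$.
2. $e^2$, obtained from $e^1$ by replacing its restriction to $K$ with the closure of that restriction in $G_K$.
3. $e^3=\Phi_W(e^2)$.

By Section 4, preprocessing $G_K$ and computing the $n$ closures in it takes $\tilde O(k^3+nk^2)=\tilde O(nk^2)$ time.

We claim that $e^3=y$. Since $W\subseteq U(y)$, inequality (2) shows that $y$ is closed for the gains $N_W$. Hence $e^3\le y$.

Conversely, take a trajectory to a state of $y\setminus e$ whose only state in $e$ is the first. All later states lie in $x'\setminus x$, so their vertices $v$ satisfy $x_v<x'_v$. If such a vertex has no anchor in the block, then $0\le x_v<x'_v<B$, so it lies in $W$.

Cut the trajectory at its visits to $K$. Each piece is a single move for the gains $N_W$. Step 1 covers the first piece, Step 2 covers the pieces between vertices of $K$, and Step 3 covers the last piece. Hence $y\le e^3$. ∎

Now let $e^*$ be one of $n$ arbitrary input vectors, and let $y=\operatorname{cl}(e^*)$. We process the blocks from last to first, for all inputs together. Before processing the block with boundaries $x,x'$, we know the set
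$$F=\{v:y_v>x'_v\}$$
and the values of $y$ on it. Initially $F=\emptyset$.

Set $e_v=x_v$ for $v\in F$. For $v\notin F$, set
$$e_v=\max\Bigl\{x_v,\ e^*_v,\ \bigl\langle\max_{u\in F}(y_u+g(uv))\bigr\rangle\Bigr\}.$$
One product computes these vectors for all inputs. We have $x\le e\le x'$. Also $e\le\max\{x,y\}$, and the latter vector is closed.

Let $v\notin F$ have $y_v\ge0$, and consider a trajectory from $e^*$ to $(v,y_v)$. The state following its last visit to $F$ belongs to $e$. If it never visits $F$, its first state belongs to $e$. Therefore
$$\operatorname{cl}(e)_v=\max\{x_v,y_v\}\qquad\text{for all }v\notin F.$$

Lemma 8 thus reveals all remaining vertices with $y_v>x_v$, together with their values. This is the information required for the next block. In the last block processed, $x\equiv-\infty$, so we learn all of $y$.

The total time is $\tilde O((n/k)(n^\mu+nk^2))$, which is (4). This proves Theorem 2. ∎

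## 6. Proof of Theorem 3

This algorithm is independent of Sections 3–5. It uses the fact that a trajectory staying far from both battery limits can be shifted up or down. Its starting charge therefore needs to be known only approximately, while its gain is tracked exactly.

Only integer charges are needed. Let $L=\lceil\log_2(n(B+1))\rceil$. There are at most $2^L$ integer states, so every reachable one can be reached in at most $2^L$ moves.

**Cells.** The *margin* of a charge $c$ is $\min\{c,B-c\}$. We partition $\{0,\dots,B\}$ into integer intervals $I=[I^-,I^+]$, called *cells*. Write $w(I)=I^+-I^-$ for the *width* of $I$. We require that
$$\text{every charge in $I$ has margin at least } 4L\,w(I). \tag{5}$$

In the lower half, end the cell that starts at $c$ at $\min\{\lfloor B/2\rfloor,\ c+\lfloor c/(4L)\rfloor\}$. Treat the remaining charges symmetrically, starting from $B$. Successive positive starting points in the lower half grow by a factor greater than $1+1/(4L)$. Hence there are $O(L^2)$ cells. Both $\{0\}$ and $\{B\}$ are cells.

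For cells $I,J$, the differences $c'-c$ with $c\in I$ and $c'\in J$ are exactly the integers in $[J^--I^+,\ J^+-I^-]$. Define the nondecreasing map
$$\kappa_{IJ}(\gamma)=\begin{cases}\min\{\gamma,\ J^+-I^-\}&\text{if }\gamma\ge J^--I^+,\\ -\infty&\text{otherwise.}\end{cases}$$
It fixes every such difference, and each of its finite values on integers is such a difference. We apply it to matrices entrywise.

**Algorithm.** For every pair of cells keep an $n\times n$ matrix $D_{IJ}$, initially $\kappa_{IJ}(g)$. Perform $2L$ rounds of the simultaneous update
$$D_{IJ}\leftarrow\max\Bigl\{D_{IJ},\ \max_{Z:\ w(Z)\ge\min\{w(I),w(J)\}}\kappa_{IJ}\bigl(D_{IZ}\otimes D_{ZJ}\bigr)\Bigr\},$$
where $Z$ ranges over cells. This uses $O(L^7)$ products, and all finite entries lie in $[-B,B]$.

**Lemma 9 (soundness).** After $t\le2L$ rounds, every finite entry $\gamma=D_{IJ}[u,v]$ has a *witness*. This is a trajectory from $(u,c)$ to $(v,c+\gamma)$, with $c\in I$ and $c+\gamma\in J$, in which every charge has margin at least $(4L-2t)\min\{w(I),w(J)\}$.

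*Proof.* For $t=0$, a single move is a witness, by (5).

Consider a finite entry $\gamma=\kappa_{IJ}(\gamma_1+\gamma_2)$ created in round $t+1$ through a cell $Z$. Let the witness for $\gamma_1$ start with charge $a\in I$ and end with $z_1\in Z$. Let the witness for $\gamma_2$ start with $z_2\in Z$ and end with $a'\in J$.

Choose $c\in I$ with $c+\gamma\in J$. Shift all charges of the first witness by $s_1=c-a$, and all charges of the second by $s_2=c+\gamma-a'$. Then $|s_1|\le w(I)$, $|s_2|\le w(J)$, and
$$(z_1+s_1)-(z_2+s_2)=\gamma_1+\gamma_2-\gamma\ge0. \tag{6}$$

We claim that $|s_1-s_2|\le w(Z)$. If $\gamma=\gamma_1+\gamma_2$, then (6) gives $s_2-s_1=z_1-z_2$. Otherwise $\gamma=J^+-I^-$, which forces $c=I^-$ and $c+\gamma=J^+$. Then $s_1\le0\le s_2$, and (6) gives $0\le s_2-s_1\le z_1-z_2$. The claim holds in both cases.

We also have $\min\{|s_1|,|s_2|\}\le\min\{w(I),w(J)\}\le w(Z)$. So both shifts have absolute value at most $2w(Z)$, and
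$$|s_1|\le2\min\{w(I),w(Z)\},\qquad |s_2|\le2\min\{w(Z),w(J)\}.$$

Both minima on the right are at least $\min\{w(I),w(J)\}$. By induction, every shifted charge has margin at least $(4L-2t-2)\min\{w(I),w(J)\}\ge0$. In particular, the shifted witnesses are trajectories. By (6), they can be joined by a loop move that discards charge. ∎

Call a trajectory *end-narrow* if, among the cells containing its charges, the smallest width occurs at one of its ends.

**Lemma 10 (completeness).** Let $t\le L$. Consider an end-narrow trajectory with at least one and at most $2^t$ moves from $(u,c)$ to $(v,c')$, where $c\in I$ and $c'\in J$. After $2t$ rounds, $D_{IJ}[u,v]\ge c'-c$.

*Proof.* A single move is covered by the initialization. Otherwise number the positions $0,\dots,\ell$ and put $h=\lfloor\ell/2\rfloor$.

Suppose the smallest width occurs at position $0$. Let $j$ be a position of smallest width in $[h,\ell]$. The nonempty pieces among $[0,h]$, $[h,j]$ and $[j,\ell]$ are end-narrow and have at most $2^{t-1}$ moves each. By induction they are covered after $2t-2$ rounds.

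Two more rounds join them from left to right. Both joins are permitted, because the middle cell is at least as wide as the cell at position $0$. The maps $\kappa$ preserve the required lower bounds, because they are nondecreasing and fix the actual charge differences.

If the smallest width occurs at position $\ell$, choose $j$ of smallest width in $[0,h]$ and join from right to left. ∎

Every trajectory starting with charge $b\in\{0,B\}$ is end-narrow, since its first cell has width zero. Lemmas 9 and 10 therefore give
$$\alpha_b(s,t)=b+\max_J D_{\{b\}J}[s,t]\qquad\text{for }b\in\{0,B\}.$$
This proves Theorem 3. ∎

## 7. Open questions

Theorem 1 is a factor $\log n$ slower than Johnson's algorithm for ordinary shortest paths, and we do not know whether this factor can be removed. We also do not know whether polylogarithmically many products suffice for arbitrary real gains, as they do for polynomially bounded integers.
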